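\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\begin{center}\textit{\underline{#1}}\end{center}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

{\Large\bf
\begin{flushleft}
A short proof of de Branges' theorem for division-invariant spaces of entire functions
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
}
\vspace*{3mm}

\begin{abstract}
\noindent
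Baranov and Woracek extended de~Branges' solution of the Bernstein problem to all linear spaces of entire functions which admit division of zeros and reflection in the real axis. Their theorem says that failure of density in a weighted $C_0$-space is detected by an entire function of Krein class.

We give a short proof, including the assertion on mean type. Apart from basic analysis, it uses only two textbook theorems on functions of bounded type. We also show that the sufficiency part, as originally stated, needs an extra hypothesis when the weight is finite only on a discrete set, and we supply one.
\end{abstract}

\section{Introduction}

By duality, a subspace of a weighted space of continuous functions fails to be dense exactly when some nonzero measure annihilates it. This leads to the following question:
\begin{quote}
\emph{If the subspace consists of entire functions, how special can the annihilating measure be made?}
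\end{quote}
The model case is Bernstein's problem on weighted approximation by polynomials. There the measure can be taken in the form $\sum_{B(x)=0}\delta_x/B'(x)$ with an entire function $B$, and one obtains the following criterion \cite{dB2}.

\begin{theorem}[de~Branges, 1959]
Let $W:\bb R\to(0,\infty)$ be continuous and grow faster than every power of $|x|$. The polynomials fail to be dense in $C_0(W)$ precisely when there is a transcendental real entire function $B$ of exponential type, with only real and simple zeros, such that
\[
\int_{\bb R}\frac{\log^+|B(x)|}{1+x^2}\,dx<\infty,\qquad
\sum_{B(x)=0}\frac{W(x)}{|B'(x)|}<\infty .
\]
\end{theorem}

\noindent
Two methods of proof are in use.
\\[1mm]
\textit{Extreme annihilating measures:}
De~Branges takes an extreme annihilating measure $\nu$, passes to the closure of the polynomials in $L^1(|\nu|)$, and uses that the elements of this closure extend to entire functions; see also \cite[Theorem 66]{dB3} and \cite[VI.F]{Ko}. Poltoratski \cite[\S4.3]{Po} carries this out with Clark measures and the boundary behaviour of singular Cauchy integrals. Extreme measures annihilating a de~Branges Hilbert space are studied in \cite{MP}.
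\\[1mm]
\textit{Extremal problems of Chebyshev type:}
This method is due to Sodin and Yuditskii \cite{SY}. It was adapted to approximation by functions of exponential type in \cite{BS}.
\\[2mm]
Baranov and Woracek \cite{BW} proved a version of the theorem in which no growth condition is placed on the approximating functions. They follow the first method, obtain the entire extensions from Pitt's theory \cite{Pi}, and determine the mean type by means of an auxiliary Banach space of entire functions. They also report an independent proof by Sodin and Yuditskii along the second route.

\begin{flushleft}
\textbf{The contribution of this note.}
\end{flushleft}
\vspace*{-2mm}
We reprove the theorem of \cite{BW} without forming the closure of the approximating space and without extending any function. To state it, we recall the terminology of that paper. Write $F^\#(z):=\overline{F(\bar z)}$ and $\mt h:=\limsup_{y\to+\infty}y^{-1}\log|h(iy)|$. A meromorphic function in a half-plane is of \emph{bounded type} if it is a quotient of bounded analytic functions. A set is called \emph{discrete} if it has no finite accumulation point.

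\begin{definition}
A \emph{weight} is a lower semicontinuous function $W:\bb R\to(0,\infty]$ which is finite at some point. The continuous functions $f$ on $\bb R$ with $|f(x)|/W(x)\to0$ as $|x|\to\infty$ form the space $C_0(W)$, with seminorm $\sup_{\bb R}|f|/W$. Here $1/\infty:=0$.
\end{definition}

\begin{definition}
An \emph{algebraic de~Branges space} is a linear space $\mc L$ of entire functions such that $F\in\mc L$ implies $F^\#\in\mc L$, and also $F(z)/(z-w)\in\mc L$ for every zero $w$ of $F$.
\end{definition}

\begin{definition}
For such a space $\mc L\subseteq C_0(W)$, the \emph{weighted Krein class} $\mc K(\mc L,W)$ consists of the entire functions $B$ with the following properties.
\begin{itemize}
\item[(K1)] $B=B^\#$, and $B$ has at least one zero and only real and simple zeros.
\item[(K2)] $F/B$ is of bounded type in $\bb C^+$ and in $\bb C^-$ for all $F\in\mc L$.
\item[(K3)] $F(iy)/B(iy)\to0$ as $y\to\pm\infty$ for all $F\in\mc L$.
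\item[(K4)] $\sum_{B(x)=0}W(x)/|B'(x)|<\infty$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $W$ be a weight and let $\mc L\subseteq C_0(W)$ be an algebraic de~Branges space. The following statements are equivalent.
\begin{itemize}
\item[$(i)$] $\mc L$ is not dense in $C_0(W)$.
\item[$(ii)$] There is a function $B\in\mc K(\mc L,W)$ with at least one of these two properties:
\begin{itemize}
\item[$(a)$] $W(x_0)<\infty$ for some real $x_0$ with $B(x_0)\neq0$;
\item[$(b)$] $yF(iy)/B(iy)\to0$ as $y\to\pm\infty$ for all $F\in\mc L$.
\end{itemize}
\end{itemize}
If $(i)$ holds and $\mc L\neq\{0\}$, then some $B\in\mc K(\mc L,W)$ satisfies both $(b)$ and
\begin{equation}\label{mt}
\sup_{F\in\mc L}\ \mt\frac FB=0 .
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.6]{BW} (we refer throughout to the arXiv version of July 2012), statement $(ii)$ reads simply $\mc K(\mc L,W)\neq\emptyset$. If the set $\{W<\infty\}$ is not discrete, then $(a)$ holds automatically and the two formulations agree. For every other weight, the original implication $(ii)\Rightarrow(i)$ is false for a suitable $\mc L$; see Example~\ref{ex}. The implication $(i)\Rightarrow(ii)$ above contains the original one for all weights. The space $\{0\}$ has to be excluded from \eqref{mt}, since the supremum is then $-\infty$.
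\end{remark}

\noindent
The proof rests on one property of an extreme annihilating measure $\nu$: if $h$ is bounded and $h\nu$ also annihilates $\mc L$, then $h$ is constant. We apply it three times.
\begin{itemize}
\item[--] A small perturbation of an indicator function shows that $\supp\nu$ is discrete.
\item[--] The function $1/(w-t)$ shows that $F(z)\big/\int\frac{F(t)}{z-t}\,d\nu(t)$ is entire. This quotient does not depend on $F\in\mc L\setminus\{0\}$, and it is the required $B$.
\item[--] The function $e^{i\alpha t}$ gives \eqref{mt}.
\end{itemize}
Several ingredients are borrowed. The property of $\nu$ is de~Branges' lemma \cite{dB1}. The identity \eqref{id} is classical in this subject (compare \cite{Ko,Pi,MP}), and so are the Lagrange argument for sufficiency and the damping factor $z^2-R^2$ in Step~1. The closest earlier argument is \cite[\S4.3]{Po}, for polynomials. It works on a large circle where a denominator stays away from zero, and it excludes zeros of the Cauchy transform by the same test function as ours. Multiplication by exponentials is used for the mean type in \cite[\S4]{BW}. What appears to be new is the direct route to discreteness in Steps~1 and~2, and the deduction of \eqref{mt} from the Lagrange formula.

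\section{The tools}

Measures are complex Radon measures on $\bb R$, and need not be finite. We write $\nu\perp\mc L$ if $\int F\,d\nu=0$ for all $F\in\mc L$. The Cauchy transform of a finite measure $\sigma$ is
\[
\mc C[\sigma](z):=\int\frac{d\sigma(t)}{z-t},\qquad z\in\bb C\setminus\supp\sigma .
\]
It satisfies
\begin{equation}\label{cauchy}
|\mc C[\sigma](z)|\leq\frac{|\sigma|(\bb R)}{|\IM z|},\qquad
\lim_{y\to\pm\infty}iy\,\mc C[\sigma](iy)=\sigma(\bb R).
\end{equation}
It is of bounded type in $\bb C^+$ and $\bb C^-$, because for $\sigma\geq0$ its imaginary part has constant sign in each half-plane. If $\sigma$ is real and nonzero, then by Stieltjes inversion $\mc C[\sigma]$ vanishes identically in neither half-plane.

We quote two classical theorems. The first follows by applying \cite[Theorem 2.2]{Du} to numerator and denominator. For the second see \cite[Theorems 6.17, 6.18]{RR}.

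\begin{theorem}[Fatou, Riesz, Nevanlinna]\label{fatou}
A meromorphic function of bounded type in $\bb C^+$ or $\bb C^-$ has a finite nontangential limit at almost every real point.
\end{theorem}

\begin{theorem}[Krein]\label{krein}
An entire function $H\neq0$ which is of bounded type in $\bb C^+$ and $\bb C^-$ has exponential type $\max\{\mt H,\mt H^\#\}$.
\end{theorem}

\noindent
The three lemmas below are known, and we include their proofs. The first is Lagrange's interpolation formula.

\begin{lemma}\label{lagrange}
Let $B$ be an entire function with {\rm(K1)}, and set $\nu_B:=\sum_{B(x)=0}\delta_x/B'(x)$. Let $F$ be an entire function such that $F\nu_B$ is finite, $F/B$ is of bounded type in $\bb C^+$ and $\bb C^-$, and $F(iy)/B(iy)\to0$ as $y\to\pm\infty$. Then
\[
\frac FB=\mc C[F\nu_B],\qquad\text{and hence}\qquad
\int F\,d\nu_B=\lim_{y\to\pm\infty}\frac{iyF(iy)}{B(iy)} .
\]
\end{lemma}
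\begin{proof}
The poles of $H:=F/B-\mc C[F\nu_B]$ cancel, so $H$ is entire. It is of bounded type in both half-planes, and $H(iy)\to0$ as $y\to\pm\infty$. By Theorem~\ref{krein}, it has exponential type zero. Being bounded on a line, it is constant by the Phragm\'en--Lindel\"of principle. Thus $H=0$. The second formula follows from \eqref{cauchy}.
\end{proof}

\noindent
The second describes the dual space; see \cite{Su} for far more general results.

\begin{lemma}\label{dual}
The continuous linear functionals on $C_0(W)$ are the maps $f\mapsto\int f\,d\nu$, where $\nu$ is a measure with $\|\nu\|_W:=\int W\,d|\nu|<\infty$. The norm of the functional is $\|\nu\|_W$.
\end{lemma}
\begin{proof}
Each such measure defines a continuous functional. Conversely, let $\phi$ be a continuous functional. Since $1/W$ is bounded on compact sets, the Riesz representation theorem gives a measure $\nu$ which represents $\phi$ on the space $C_c$ of compactly supported continuous functions. Cutting off shows that $C_c$ is dense in $C_0(W)$. Hence
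\[
\|\phi\|=\sup_{f\in C_c,\ |f|\leq W}\Big|\int f\,d\nu\Big|
=\sup_{g\in C_c,\ 0\leq g\leq W}\int g\,d|\nu|=\int W\,d|\nu| .
\]
The last equality holds because $W$ is the limit of an increasing sequence of nonnegative functions in $C_c$. By density, $\nu$ represents $\phi$ on all of $C_0(W)$.
\end{proof}

\begin{lemma}[de~Branges]\label{extreme}
Suppose that the algebraic de~Branges space $\mc L\subseteq C_0(W)$ is not dense. Then there is a real measure $\nu\neq0$ with $\|\nu\|_W<\infty$ and $\nu\perp\mc L$ such that
\begin{equation}\label{E}
h\in L^\infty(|\nu|),\quad h\nu\perp\mc L
\quad\Longrightarrow\quad h\text{ is constant $|\nu|$-a.e.}
\tag{E}
\end{equation}
\end{lemma}
\begin{proof}
As $\mc L$ is invariant under $F\mapsto F^\#$, the real and imaginary parts of an annihilating measure annihilate $\mc L$ too. So, by the Hahn--Banach theorem and Lemma~\ref{dual}, the set
\[
\Sigma:=\{\nu\text{ real}:\ \|\nu\|_W\leq1,\ \nu\perp\mc L\}
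\]
contains a nonzero element. It is convex and weak-$*$ compact, and by the Krein--Milman theorem it has an extreme point $\nu\neq0$.

It suffices to check \eqref{E} for real $h$. Subtracting a constant and scaling, we may assume that $\int hW\,d|\nu|=0$ and $|h|\leq1$. Then $\|(1\pm h)\nu\|_W=\|\nu\|_W$, so both measures $(1\pm h)\nu$ lie in $\Sigma$. Their midpoint is $\nu$, whence $h=0$ a.e.
\end{proof}

\section{Necessity: construction of $B\in\mc K(\mc L,W)$}

Here we prove $(i)\Rightarrow(ii)$ of Theorem~\ref{main}. If $\mc L=\{0\}$, take $B(z)=z-x_0$ with $W(x_0)<\infty$. So let $\mc L\neq\{0\}$, take $\nu$ from Lemma~\ref{extreme}, and write
\[
S:=\supp\nu,\qquad \|F\|_1:=\int|F|\,d|\nu| .
\]
Note that $\|F\|_1<\infty$ for $F\in\mc L$.

By dividing out zeros, we find for each $w\in\bb C$ a function $F\in\mc L$ with $F(w)=1$. Applied to a point $w\in S$, this has two consequences. First, $S$ has at least two points, since $\nu\perp\mc L$. Second, $G:=F+F^\#$ satisfies
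\[
G\in\mc L,\qquad G=G^\#,\qquad G\nu\neq0 .
\]
Fix this $G$. For $F\in\mc L$ and $z\notin S$, the function $t\mapsto\frac{F(t)G(z)-G(t)F(z)}{z-t}$ belongs to $\mc L$. Integrating it against $\nu$ gives
\begin{equation}\label{id}
G(z)\,\mc C[F\nu](z)=F(z)\,\mc C[G\nu](z),\qquad F\in\mc L,\ z\notin S .
\end{equation}

\step{Step 1; A local estimate.}
We claim that there are arbitrarily large $R$, each with a constant $c=c(R)$, such that
\begin{equation}\label{local}
|F(x)|\leq c\,\|F\|_1,\qquad F\in\mc L,\ x\in I:=[-R/2,R/2].
\end{equation}
Since $G\nu$ is real and nonzero, $1/\mc C[G\nu]$ is meromorphic and of bounded type in both half-planes. For almost every $R>0$ it has no nonreal pole on the circle $|z|=R$ and, by Theorem~\ref{fatou}, has finite nontangential limits at $\pm R$ from both sides. The circle meets $\bb R$ at right angles. So for such $R$ there is a constant $M$ with $|G/\mc C[G\nu]|\leq M$ at all nonreal points of the circle.

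On the circle we have $|z^2-R^2|=|z|\,|z-\bar z|=2R\,|\IM z|$. Hence \eqref{id} and \eqref{cauchy} give
\[
|(z^2-R^2)F(z)|\leq 2RM\,|\IM z|\,\big|\mc C[F\nu](z)\big|\leq 2RM\,\|F\|_1,
\qquad |z|=R,\ z\neq\pm R .
\]
The left side vanishes at $\pm R$. By the maximum principle it is at most $2RM\|F\|_1$ on the whole disc, and \eqref{local} follows with $c=8M/(3R)$.

\step{Step 2; The support is discrete.}
Let $I$ and $c$ be as in \eqref{local}. Let $A\subseteq I$ be a Borel set such that $A$ and $\bb R\setminus A$ both have positive $|\nu|$-measure. By \eqref{local},
\[
\Big|\int_AF\,d\nu\Big|\leq c\,|\nu|(A)\,\|F\|_1,\qquad F\in\mc L .
\]
The Hahn--Banach theorem in $L^1(|\nu|)$ therefore provides a function $h$ with
\[
|h|\leq c\,|\nu|(A)\qquad\text{and}\qquad
\int_AF\,d\nu=\int Fh\,d\nu,\quad F\in\mc L .
\]
By \eqref{E}, the function $\mathbf 1_A-h$ equals a constant a.e. This constant lies within $c\,|\nu|(A)$ of both $1$ and $0$. Thus
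\[
1\leq 2c\,|\nu|(A).
\]
If $S$ has $n\geq2$ points in the interior of $I$, apply this to disjoint open intervals in $I$ around them. Summing, we get $n\leq2c\,|\nu|(I)$. As $R$ can be arbitrarily large, $S$ is discrete.

\step{Step 3; The function $B$.}
By Step 2, the Cauchy transforms in \eqref{id} are meromorphic in $\bb C$. So is $\Phi:=\mc C[G\nu]/G$. We have $\Phi=\Phi^\#$, and \eqref{id} becomes
\begin{equation}\label{phi}
F(z)\Phi(z)=\mc C[F\nu](z)=\sum_{x\in S}\frac{F(x)\,\nu(\{x\})}{z-x},\qquad F\in\mc L .
\end{equation}
Given $w\in\bb C$, choose here $F$ with $F(w)=1$. This shows that $\Phi$ is analytic at $w$ if $w\notin S$, and has a simple pole with residue $\nu(\{w\})\neq0$ if $w\in S$.

Suppose that $\Phi(w)=0$ for some $w\in\bb C\setminus S$. Then \eqref{phi} says that $h\nu\perp\mc L$ for $h(t):=1/(w-t)$. This function is bounded and injective on $S$, and $\nu$ has at least two atoms, which contradicts \eqref{E}.

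Hence $B:=1/\Phi$ is entire, $B=B^\#$, and its zeros are the points of $S$, with
\[
B'(x)=\frac1{\nu(\{x\})},\qquad x\in S .
\]
This gives (K1) and $\nu_B=\nu$, so (K4) is the statement $\|\nu\|_W<\infty$. By \eqref{phi}, we have $F/B=\mc C[F\nu]$ for $F\in\mc L$. This gives (K2) and, by \eqref{cauchy},
\[
\lim_{y\to\pm\infty}\frac{iyF(iy)}{B(iy)}=\int F\,d\nu=0 .
\]
Thus $(b)$ holds, and with it (K3). \qed

\section{Determining the mean type}

We show that the function $B$ from Step 3 satisfies \eqref{mt}. By (K3), the supremum is at most $0$. Suppose it is negative. Fix two distinct points $s,t\in S$, and choose $\alpha>0$ so small that
\[
\sup_{F\in\mc L}\ \mt\frac FB<-\alpha\qquad\text{and}\qquad e^{i\alpha s}\neq e^{i\alpha t}.
\]
Let $F\in\mc L$ and put $F_\alpha(z):=e^{i\alpha z}F(z)$. The measure $F_\alpha\nu$ is finite, and $F_\alpha/B$ is of bounded type in both half-planes. Moreover,
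\[
\Big|\frac{F_\alpha(iy)}{B(iy)}\Big|=e^{-\alpha y}\Big|\frac{F(iy)}{B(iy)}\Big|,\qquad
\Big|\frac{F_\alpha(-iy)}{B(-iy)}\Big|=e^{\alpha y}\Big|\frac{F^\#(iy)}{B(iy)}\Big| .
\]
Since $F,F^\#\in\mc L$, both expressions decay exponentially as $y\to+\infty$. Lemma~\ref{lagrange} now gives $\int F_\alpha\,d\nu=0$. Thus $e^{i\alpha x}\nu\perp\mc L$, although $e^{i\alpha x}$ takes different values at the atoms $s$ and $t$. This contradicts \eqref{E}. \qed

\section{Sufficiency: construction of an annihilating measure}

It remains to prove $(ii)\Rightarrow(i)$. Let $B\in\mc K(\mc L,W)$. By (K1) and (K4), we have $\nu_B\neq0$ and $\|\nu_B\|_W<\infty$. By (K2) and (K3), Lemma~\ref{lagrange} therefore applies to every $F\in\mc L$.

If $(b)$ holds, the second formula of that lemma says that $\nu_B\perp\mc L$. If $(a)$ holds, the first formula, evaluated at $x_0$, says that
\[
\sigma:=\frac{\delta_{x_0}}{B(x_0)}-\sum_{B(x)=0}\frac{\delta_x}{(x_0-x)B'(x)}
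\]
annihilates $\mc L$. Here $\sigma\neq0$, and $\|\sigma\|_W<\infty$ because $W(x_0)<\infty$ and $x_0$ has positive distance from the zeros of $B$. In either case Lemma~\ref{dual} gives a nonzero continuous functional vanishing on $\mc L$, so $\mc L$ is not dense. This completes the proof of Theorem~\ref{main}. \qed

\medskip\noindent
We finish by showing that $\mc K(\mc L,W)\neq\emptyset$ alone is not sufficient.

\begin{example}\label{ex}
Let $W(0)=1$ and $W=\infty$ elsewhere, and let $\mc L$ be the space of constants. The seminorm of $C_0(W)$ is $|f(0)|$, so $\mc L$ is dense. Yet $B(z)=z$ satisfies (K1)--(K4).

The same happens for every weight such that $\Omega:=\{W<\infty\}$ is discrete. Take an entire function $P=P^\#$ with simple zeros on $\Omega$ and no other zeros. Put $B:=Pe^g$, where $g=g^\#$ is entire and takes values on $\Omega$ so large that (K4) holds. Let $\mc L$ consist of the entire functions of the form $Br$, with $r$ rational and $r(\infty)=0$. This is an algebraic de~Branges space, spanned by the functions $B(z)/(z-x)$, $x\in\Omega$. Its restrictions to $\Omega$ are exactly the finitely supported functions, so $\mc L$ is a dense subspace of $C_0(W)$. Nevertheless $B\in\mc K(\mc L,W)$.

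The argument of \cite{BW} does not cover these cases because \cite[Remark 5.2]{BW} adjoins new zeros to $B$, which preserves (K4) only if $W$ is finite at them.
\end{example}

\end{document}
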